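\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\K{{\mathbb K}}
\def\Hom{\mathrm{Hom}}
\def\Ext{\mathrm{Ext}}
\def\cat{\mathrm{cat}_0}
\def\depth{\operatorname{depth}}
\def\len{\operatorname{len}}
\def\wt{\operatorname{wt}}
\def\ev{\mathrm{even}}
\def\od{\mathrm{odd}}
\def\fa{\mathfrak a}
\def\fz{\mathfrak z}
\def\fc{\mathfrak c}

\begin{document}

\title[The Whitehead Centre and the Radical]{The Whitehead Centre and the
Radical in Rational Homotopy Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a simply connected space of finite rational category $c$.
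F\'elix and Halperin proved that its rational Gottlieb groups have total
dimension at most $c$. We prove the same bound for the whole centre of the
homotopy Lie algebra, by sharpening the Depth Theorem. We also bound the
size of the radical in terms of the category: its dimension is at most
$2c(c+1)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a simply connected space with homotopy Lie algebra
$L=\pi_*(\Omega X)\otimes\Q$. We identify $L_{n-1}$ with $\pi_n(X_\Q)$, so
that \emph{odd} elements of $L$ are \emph{even} dimensional homotopy
classes. A class $\alpha\in\pi_n(X)$ is a Gottlieb element if
$(\alpha\mid 1)\colon S^n\vee X\to X$ extends over $S^n\times X$
\cite{Got}. All Whitehead products with such a class vanish. Hence there
are inclusions
$$G_*(X_\Q)\subseteq Z\subseteq R,$$
where $Z$ is the centre of $L$, also called the rational \emph{Whitehead
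centre} of $X$, and $R$ is the \emph{radical} of $L$, the sum of its
solvable ideals.

The smallest of these three spaces governs cyclic maps. Lupton and Smith
\cite{LS05} used it to bound the rank of a cyclic map on rational homotopy,
and F\'elix and Lupton \cite{FL} used it to classify rational cyclic maps
into a finite complex. The basic result on its size is the following, in
which $\cat$ denotes rational Lusternik--Schnirelmann category.

\begin{theorem}[{\cite[Th.III]{FH}}]\label{thm:FH}
If $\cat(X)<\infty$, then $G_*(X_\Q)$ is concentrated in odd dimensions and
$\dim G_*(X_\Q)\le\cat(X)$.
\end{theorem}

The \emph{depth} of $L$ is the least $p$ with $\Ext^p_{UL}(\Q,UL)\ne0$.
F\'elix, Halperin, Jacobsson, L\"ofwall and Thomas used this invariant to
extend the estimate of Theorem~\ref{thm:FH} to half of the radical.

\begin{theorem}[{\cite{FHJLT}, see also \cite[\S\S35--36]{FHT}}]\label{thm:depth}
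If $\cat(X)<\infty$, then $R$ is finite dimensional and
$$\dim R_\ev\le\depth L\le\cat(X).$$
\end{theorem}

The second inequality is known as the Depth Theorem. Neither result bounds
the odd part of $Z$ or of $R$. F\'elix conjectured that
$\dim R_\od\le\dim R_\ev$, which would have given $\dim R\le2\cat(X)$, but
Simoncini found a counterexample \cite{Sim}. Depth cannot supply a bound,
since $Z_\od$ can be arbitrarily large when the depth is $1$
(Example~\ref{ex:large}).

Our main results, in Section~\ref{sec:invert}, bound these odd parts for
every space of finite category. Corollary~\ref{cor:centre} states that
$$\depth L+\dim Z_\od\le\cat(X),\qquad\text{and hence}\qquad
\dim Z\le\cat(X).$$
Thus the estimate of Theorem~\ref{thm:FH} holds for the entire Whitehead
centre. The corollary is a case of Theorem~\ref{thm:length}, which adds to
the Depth Theorem one term for each even generator of the minimal model.
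Theorem~\ref{thm:abelian} shows that an abelian ideal of $L$ has dimension
at most $3\cat(X)$. From it we deduce, in Theorem~\ref{thm:radical}, that
$$\dim R\le 2\cat(X)\big(\cat(X)+1\big).$$
We know of no earlier bound for $\dim R$ in terms of the category. When
$X$ has finite dimensional rational cohomology, all of these results hold
with Toomer's invariant $e_0(X)$ in place of $\cat(X)$.

The closest earlier work is that of Ghorbal and Jessup \cite{GJ}. They
proved $\dim L_\ev+\dim Z_\od\le\cat(X)$ for \emph{elliptic} spaces, which
is the elliptic case of Corollary~\ref{cor:centre}. Estimates related to
Theorem~\ref{thm:length} appear in \cite{LM} for elliptic spaces, and in
\cite{CJ} for fibrations over $K(\Q,2n)$ whose fibre satisfies Poincar\'e
duality. Bisiaux \cite{Bis} proved the version of the Depth Theorem with
$e_0$.

Our argument begins as the proof of the Depth Theorem does. We then invert
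even generators of the minimal model and pass to polar parts, as one does
to construct local cohomology in commutative algebra. These generators need
not be cocycles. To handle this we work modulo nilpotent elements, a device
that goes back to Halperin \cite{Hal}.

In Section~\ref{sec:examples} we show that the bounds for the centre are
attained, including by hyperbolic spaces. We do not obtain a sharp bound
for the radical: whether $\dim R\le2\cat(X)$ always holds is left open.
Nor do we settle the $2N$-conjecture \cite[p.518]{FHT}, \cite{LS22}, which
concerns the degrees of Gottlieb elements rather than their number.

Throughout, $X$ is simply connected with rational homology of finite type.
Our reference for minimal models is \cite{FHT}. We write $(\Lambda V,d)$
for the Sullivan minimal model of $X$, and $d=d_2+d_3+\cdots$ with
$d_j(V)\subseteq\Lambda^jV$. The space $V$ is dual to the suspension $sL$,
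and the bracket of $L$ is dual to $d_2$. Toomer's invariant $e_0(X)$ is the
largest $p$ for which a non-zero cohomology class has a representative in
$\Lambda^{\ge p}V$. It satisfies $e_0(X)\le\cat(X)$, and finite dimensional
rational cohomology implies $\cat(X)<\infty$. Ideals of graded Lie algebras
are graded. We fix the notation $\delta=\depth L$, and we let $c$ denote
either one of the following numbers:
\begin{enumerate}
\item[(i)] $c=\cat(X)$, assumed finite;
\item[(ii)] $c=e_0(X)$, where $H^*(X;\Q)$ is assumed finite dimensional.
\end{enumerate}
In both cases $\delta$ is finite, by Theorem~\ref{thm:depth}.

\section{Generalities on Category and Depth}\label{sec:general}

This section extracts what we need from the standard proof of the Depth
Theorem. We give the details because we require a cocycle, and not only
the resulting inequality.

By \cite[\S15(c)]{FHT}, multiplication in $\Lambda V$ has a relative
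Sullivan model
$$(\Lambda V\otimes\Lambda V\otimes\Lambda U,D)\xrightarrow{\ \simeq\ }
(\Lambda V,d),\qquad U^n\cong V^{n+1},$$
in which the quasi-isomorphism sends $U$ to zero. If $\bar v\in U$
corresponds to $v\in V$, then
\begin{equation}\label{eq:path}
D\bar v=v\otimes1-1\otimes v+\Phi_v.
\end{equation}
Here $\Phi_v$ is decomposable, and each of its monomials has a factor from
one of the two copies of $V$. For $m\ge0$ we truncate the second copy and
obtain a commutative DG algebra
$$P_m=\Lambda V\otimes(\Lambda V/\Lambda^{>m}V)\otimes\Lambda U.$$
It is a $\Lambda V$-module through the first factor. In particular
$P_0=\Lambda V\otimes\Lambda U$ is an acyclic closure of $\Lambda V$.

The \emph{length} of a monomial of $P_m$ is its total number of factors
from the two copies of $V$. Let $F^iP_m$ be spanned by the monomials of
length at least $i$, and put $F^i\Lambda V=\Lambda^{\ge i}V$. Then
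$D(F^iP_m)\subseteq F^{i+1}P_m$.

\begin{lemma}\label{lem:resolution}
Multiplication $P_m\to\Lambda V/\Lambda^{>m}V$ is a semifree resolution of
$\Lambda V$-modules.
\end{lemma}

\begin{proof}
Filter $P_m$ by word length in the second copy of $V$, and filter the
target by word length. Both filtrations are finite. On the $i$th
subquotients the map is the augmentation
$\Lambda^iV\otimes P_0\to\Lambda^iV$, where $\Lambda^iV$ has zero
differential and trivial action. This is a semifree resolution for each
$i$, and the lemma follows.
\end{proof}

Consider the complex $\Hom_{\Lambda V}(P_m,\Lambda V)$, with differential
$\partial f=df-(-1)^{|f|}fD$. We say that $f$ has \emph{order at least $p$}
if $f(F^iP_m)\subseteq F^{i+p}\Lambda V$ for all $i$.

\begin{lemma}\label{lem:order}
Every cocycle of $\Hom_{\Lambda V}(P_m,\Lambda V)$ is cohomologous to one
of order at least $\delta-m$.
\end{lemma}

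\begin{proof}
Let $D'$ be the part of the differential of $P_0$ that raises length by
exactly one. Then $(P_0,D')$ is a Sullivan algebra whose linear
differential is an isomorphism $U\to V$, so its cohomology is $\Q$. It is
also the Chevalley--Eilenberg cochain complex of $L$ with coefficients in
an $L$-module $\Lambda U$. If $N$ is the graded dual of this module, then
$\mathrm{Tor}^{UL}(\Q,N)=\Q$, in homological degree zero. Since $N$ is
bounded below, $N\cong UL$. The spaces
$$C^j=\Hom(\Lambda U,\Lambda^jV)=\Hom(\Lambda^jsL,UL),$$
with the differential induced by $d_2$ and $D'$, therefore compute
$\Ext^j_{UL}(\Q,UL)$. So the complex $C^*$ is exact at $C^j$ for $j<\delta$.

An element $f\in\Hom_{\Lambda V}(P_m,\Lambda V)$ is determined by its
components
$$f_{i,j}\colon\Lambda^iV\otimes\Lambda U\to\Lambda^jV,\qquad
0\le i\le m,\quad j\ge0.$$
It has order at least $p$ exactly when $f_{i,j}=0$ for $j-i<p$. The
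differential $\partial$ sends a component of type $(i,j)$ to components of
types $(i',j')$ with $i'\le i$ and $j'-i'\ge j-i+1$. Its part of type
$(i,j+1)$ is, up to sign, the differential of $\Hom(\Lambda^iV,C^*)$.

Let $f\neq0$ be a cocycle. Among its non-zero components take those with
$j-i$ least, and among these take the one with $i$ greatest. This component
$f_{i,j}$ is the only one that contributes to $(\partial f)_{i,j+1}$, so it
is a cocycle of $\Hom(\Lambda^iV,C^*)$. If $j-i<\delta-m$, then $j<\delta$,
and $f_{i,j}$ is the coboundary of some $g$ of type $(i,j-1)$. Replacing $f$
by $f-\partial g$ removes $f_{i,j}$. It changes only those other components
$(i',j')$ for which $j'-i'>j-i$, or $j'-i'=j-i$ and $i'<i$. As $j-i\ge-m$
and $0\le i\le m$, finitely many such replacements suffice.
\end{proof}

\begin{proposition}\label{prop:rho}
There are an integer $m\ge0$ and a cocycle
$\rho\in\Hom_{\Lambda V}(P_m,\Lambda V)$ of order at least $\delta-m$ such
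that the cohomology class of $\rho(1)$ has no representative in
$\Lambda^{>c-m}V$.
\end{proposition}

\begin{proof}
Changing $\rho$ by a coboundary does not change the class of $\rho(1)$. By
Lemma~\ref{lem:order}, we may therefore ignore the condition on the order.

In case (i), take $m=c$. By \cite[\S29]{FHT}, the projection
$\Lambda V\to\Lambda V/\Lambda^{>m}V$ has a relative Sullivan model that
retracts onto $\Lambda V$. By Lemma~\ref{lem:resolution}, the map
$P_m\to\Lambda V/\Lambda^{>m}V$ lifts to this model up to homotopy.
Composing with the retraction gives a cocycle $\rho$ with $\rho(1)=1$.

In case (ii), take $m=0$. Let $\omega$ be a cocycle that represents a
non-zero cohomology class of the top degree $n$. Let $I$ be the sum of
$(\Lambda V)^{>n}$ and a complement to the cocycles in $(\Lambda V)^n$.
This is an acyclic DG ideal, and $\Lambda^+V\cdot\omega\subseteq I$. Hence
the augmentation of $P_0$, followed by $1\mapsto\omega$, is a cocycle of
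$\Hom_{\Lambda V}(P_0,\Lambda V/I)$. Since $P_0$ is semifree, it lifts to a
cocycle $\rho$ with $[\rho(1)]=[\omega]\ne0$. By the definition of $e_0$,
this class has no representative in $\Lambda^{>c}V$.
\end{proof}

\section{Inverting Generators of Even Degree}\label{sec:invert}

Let $\K$ be $\Q$ or $\C$. We extend scalars to $\K$ in $\Lambda V$, $P_m$
and $\rho$ without changing notation. The properties of $\rho$ in
Proposition~\ref{prop:rho} persist. We keep $L$, $Z$ and $R$ for the
rational objects.

Fix a homogeneous basis of $V$, whose elements we call \emph{generators},
and let $u_1,\dots,u_s$ be distinct generators of even degree. A
\emph{Laurent monomial} is a monomial in the generators in which the $u_i$
may have negative exponents. As usual, odd generators have exponent $0$ or
$1$. The \emph{length} $\len\mu$ of a Laurent monomial is the sum of its
exponents. In the next statement, products and quotients refer only to
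exponents, and signs are disregarded. All of our results come from this
proposition.

\begin{proposition}\label{prop:chain}
There are Laurent monomials $\mu_0,\dots,\mu_s$ with the following
properties.
\begin{enumerate}
\item The generators with negative exponent in $\mu_j$ are exactly
$u_1,\dots,u_j$.
\item For $1\le j\le s$ we have $\mu_{j-1}=\mu_j\tau_j/v_j$, where $v_j$ is
a generator and $\tau_j$ is a monomial that occurs in $dv_j$ and is
divisible by $u_j$.
\item $\len\mu_0-\len\mu_s\le c-\delta+s$.
\end{enumerate}
\end{proposition}

\begin{proof}
For any even generator $u$, the rule $d(u^{-1})=-u^{-2}du$ makes
$\Lambda V[u^{-1}]$ a $\mathbb Z$-graded DG algebra. For a DG
$\Lambda V$-module $M$, put
$M[u^{-1}]=\Lambda V[u^{-1}]\otimes_{\Lambda V}M$. Starting from
$M_0=\Lambda V$, define DG modules $M_j$ by the exact sequences
\begin{equation}\label{eq:ses}
0\to M_{j-1}\to M_{j-1}[u_j^{-1}]\to M_j\to0.
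\end{equation}
Inductively, $M_j$ has as a basis the Laurent monomials whose negative
exponents are exactly those of $u_1,\dots,u_j$. In particular $u_{j+1}$
acts injectively on $M_j$, as the next sequence requires. In all of these
modules, the differential of a basis monomial $\mu$ is a linear combination
of basis monomials $\mu\tau/v$, with $v$ a generator and $\tau$ a monomial
of $dv$. We filter these modules, and also $P_m[u_j^{-1}]$, by length. The
order of a map into them is defined as before.

Take $m$ and $\rho_0=\rho$ from Proposition~\ref{prop:rho}. We construct
cocycles
$$\rho_j\in\Hom_{\Lambda V}(P_m,M_j),\qquad\text{of order at least }
\delta-m-j,$$
such that the connecting homomorphism of \eqref{eq:ses} sends $[\rho_j(1)]$
to $\pm[\rho_{j-1}(1)]$. Suppose that $f=\rho_{j-1}$ has been constructed.
It extends to a $\Lambda V[u_j^{-1}]$-linear cocycle
$$f\colon P_m[u_j^{-1}]\to M_{j-1}[u_j^{-1}]$$
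with the same bound on its order. By Lemma~\ref{lem:contraction} below,
there is an element $\eta\in F^{-1}P_m[u_j^{-1}]$ of degree $-1$ with
$D\eta=1$. Put $h(x)=f(\eta x)$ for $x\in P_m$. Then $h$ is
$\Lambda V$-linear of degree $|f|-1$, and it has order at least
$\delta-m-j$. Moreover
$$dh(x)=(-1)^{|f|}f\big(D(\eta x)\big)=(-1)^{|f|}\big(f(x)-h(Dx)\big),$$
which says that $\partial h=(-1)^{|f|}f$ on $P_m$. As
$f(P_m)\subseteq M_{j-1}$, the projection $\rho_j$ of $h$ to $M_j$ is a
cocycle. Taking $x=1$ gives the assertion about the connecting
homomorphism.

Now put $x_s=\rho_s(1)$. All monomials of this cocycle have length at least
$\delta-m-s$. Given a cocycle $x_j\in M_j$, let $\tilde x_j$ be the same
linear combination of Laurent monomials, regarded as an element of
$M_{j-1}[u_j^{-1}]$, and put $x_{j-1}=d\tilde x_j$. Then $x_{j-1}$ lies in
$M_{j-1}$ and represents the image of $[x_j]$ under the connecting
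homomorphism. Consequently $x_0$ represents $\pm[\rho(1)]$. By
Proposition~\ref{prop:rho}, it contains a monomial $\mu_0$ of length at
most $c-m$.

Given a monomial $\mu_{j-1}$ of $x_{j-1}=d\tilde x_j$, we may write
$\mu_{j-1}=\mu_j\tau_j/v_j$ with $\mu_j$ a monomial of $x_j$ and $\tau_j$ a
monomial of $dv_j$. The exponent of $u_j$ is negative in $\mu_j$ and
non-negative in $\mu_{j-1}$, so $u_j$ divides $\tau_j$. This constructs
$\mu_1,\dots,\mu_s$ satisfying (1) and (2). Finally,
$\len\mu_0-\len\mu_s\le(c-m)-(\delta-m-s)$, which is (3).
\end{proof}

It remains to supply the element $\eta$. What matters is that its length
is at least $-1$, even if $u$ is not a cocycle.

\begin{lemma}\label{lem:contraction}
Let $u$ be a generator of even degree, regarded as an element of the first
factor of $P_m$. There is an element $\eta\in F^{-1}P_m[u^{-1}]$ of degree
$-1$ with $D\eta=1$.
\end{lemma}

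\begin{proof}
Let $\mathfrak n\subseteq P_m$ be the ideal generated by the elements of
odd degree and by the second copy of $V$. All of these are nilpotent, so
every element of $\mathfrak n$ is nilpotent. Let
$J=\mathfrak n+P_m\cdot D(P_m^\od)$.

We claim that $J$ contains the first copy of $V$, and we argue by induction
on degree. An odd generator lies in $\mathfrak n$. For an even generator
$v$, the element $\bar v$ is odd, so $D\bar v\in J$. In \eqref{eq:path},
every term other than $v\otimes1$ is divisible either by a generator from
the second copy of $V$, or by a generator of smaller degree from the first.
These terms lie in $J$, and so $v\otimes1\in J$.

We may therefore write $u=\sum a_iD\beta_i+\nu_0$, with $\beta_i$ of odd
degree, $a_i$ of even degree and $\nu_0\in\mathfrak n$. The element
$\alpha=\sum a_i\beta_i$ has degree $|u|-1$, and
$$D\alpha=u-\nu\quad\text{with}\quad
\nu=\nu_0-\sum(Da_i)\beta_i\in\mathfrak n.$$
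Also $\nu=u-D\alpha\in F^1P_m$, since $D$ raises length. Now
$$D(\alpha u^{-1})=1-\epsilon,\qquad\text{where}\quad
\epsilon=\nu u^{-1}-\alpha u^{-2}du.$$
The element $\epsilon$ has degree zero and lies in $F^0P_m[u^{-1}]$. It is
nilpotent because $\nu$ and $\alpha$ lie in $\mathfrak n$. It is a cocycle
because $1-\epsilon$ is a coboundary. Thus the finite sum
$\eta=\alpha u^{-1}(1+\epsilon+\epsilon^2+\cdots)$ has the required
properties.
\end{proof}

For an even generator $u$, let $\ell(u)$ be the least length of a monomial
that is divisible by $u$ and occurs in the differential of some generator.
Put $\ell(u)=\infty$ if there is no such monomial. By minimality,
$\ell(u)\ge2$.

\begin{theorem}\label{thm:length}
For any homogeneous basis of $V$,
$$\depth L+\sum_u\big(\ell(u)-2\big)\le c,$$
where the sum is over all generators of even degree.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:chain} to any finite set $u_1,\dots,u_s$ of
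even generators. By (2), each $\ell(u_j)$ is finite and
$\len\mu_{j-1}-\len\mu_j\ge\ell(u_j)-1$. Summing over $j$ and using (3)
gives $\sum_j(\ell(u_j)-1)\le c-\delta+s$.
\end{proof}

To translate statements about $L$ into statements about monomials, let
$\iota_a$ denote the derivation of $\Lambda V$ given by pairing $V$ with
$sa$, for $a\in L\otimes\K$. The duality between $d_2$ and the bracket
reads
\begin{equation}\label{eq:dual}
\iota_b\,\iota_a\,d_2v=\pm\langle v,s[a,b]\rangle .
\end{equation}
Given linearly independent homogeneous elements $a_1,\dots,a_n$, we can
extend them to a homogeneous basis of $L\otimes\K$ and use the dual basis
of $V$. Then $\iota_{a_i}$ is, up to sign, the partial derivative with
respect to the generator dual to $a_i$.

\begin{corollary}\label{cor:centre}
We have $\depth L+\dim Z_\od\le c$. Consequently
$$\dim Z\le\dim R_\ev+\dim Z_\od\le c.$$
\end{corollary}

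\begin{proof}
Choose a basis of $V$ in this way, starting from a basis of $Z_\od$. If $u$
is the even generator dual to one of these central elements, then
\eqref{eq:dual} shows that $\partial(d_2v)/\partial u=0$ for all $v$. Hence
$\ell(u)\ge3$, and Theorem~\ref{thm:length} gives the first inequality. The
others follow from $Z_\ev\subseteq R_\ev$ and Theorem~\ref{thm:depth}.
\end{proof}

A generator dual to a non-central element of the radical does occur in the
quadratic part of $d$, so it contributes nothing in
Theorem~\ref{thm:length}. For an abelian ideal, we recover a contribution
by giving different weights to the generators.

\begin{theorem}\label{thm:abelian}
If $\fa$ is a finite dimensional abelian ideal of $L\otimes\K$, then
$$\dim\fa_\od\le3(c-\delta)+\dim\fa_\ev.$$
In particular, every abelian ideal of $L$ has dimension at most
$3c-\delta$.
\end{theorem}

\begin{proof}
Extend a homogeneous basis of $\fa$ to one of $L\otimes\K$. Call the
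generators dual to the basis of $\fa$ \emph{light}, and call the others
\emph{heavy}. There are $s=\dim\fa_\od$ light even generators
$u_1,\dots,u_s$, and $t=\dim\fa_\ev$ light odd generators. Give light
generators weight $2/3$ and heavy generators weight $1$, and extend the
weight additively to Laurent monomials.

We claim that every monomial $\tau$ in the differential of a generator $v$
satisfies
\begin{equation}\label{eq:weight}
\wt\tau\ge\wt v+1.
\end{equation}
If $\len\tau\ge3$, then $\wt\tau\ge2$ and the claim holds. Suppose that
$\len\tau=2$. If $v$ is heavy, then it vanishes on $s\fa$. Since $\fa$ is
an ideal, \eqref{eq:dual} shows that both factors of $\tau$ are heavy, and
$\wt\tau=2$. If $v$ is light, we use that $\fa$ is abelian. By
\eqref{eq:dual}, at least one factor of $\tau$ is heavy, and
$\wt\tau\ge5/3$. This proves \eqref{eq:weight}.

Apply Proposition~\ref{prop:chain} to $u_1,\dots,u_s$. By (2) and
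\eqref{eq:weight}, we have $\wt\mu_0\ge\wt\mu_s+s$. As $\mu_0$ has no
negative exponents, $\len\mu_0\ge\wt\mu_0$. In $\mu_s$, each $u_i$ has
exponent at most $-1$, and each light odd generator has exponent at most
$1$. The light exponents thus add up to at most $t-s$, so that
$\wt\mu_s\ge\len\mu_s+(s-t)/3$. Together with (3), these inequalities give
$$s+\frac{s-t}{3}\le\len\mu_0-\len\mu_s\le c-\delta+s,$$
which is the first assertion.

An abelian ideal of $L$ lies in $R$. By Theorem~\ref{thm:depth} it is
finite dimensional and has $t\le\delta$. Hence
$s+t\le3(c-\delta)+2t\le3c-\delta$.
\end{proof}

\begin{theorem}\label{thm:radical}
Let $r=\dim R_\ev$. Then
$$\dim R\le(r+1)(3c-r)\le2c(c+1).$$
\end{theorem}

\begin{proof}
Take $\K=\C$. By Lemma~\ref{lem:lie} below, applied to the finite
dimensional ideal $R\otimes\C$, there is an abelian ideal
$\fa\subseteq R\otimes\C$ of $L\otimes\C$ such that
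$$\dim R_\od\le a_1+a_0(a_0+a_1),\qquad
a_0=\dim\fa_\ev,\quad a_1=\dim\fa_\od.$$
We have $a_0\le r\le\delta$ by Theorem~\ref{thm:depth}.
Theorem~\ref{thm:abelian} then gives $a_1\le3c-2r$, and so
$a_0+a_1\le3c-r$. Therefore
$$\dim R\le r+(3c-2r)+r(3c-r)=(r+1)(3c-r).$$
The difference between $2c(c+1)$ and this number is $(c-r)(2c-r-1)$. It is
non-negative, because $r\le\delta\le c$ by Theorem~\ref{thm:length}.
\end{proof}

The lemma just used adapts the familiar fact that a maximal abelian ideal
of a nilpotent Lie algebra is its own centralizer. In the graded setting,
odd elements with non-zero square require an extra step.

\begin{lemma}\label{lem:lie}
Let $E$ be a positively graded Lie algebra over $\C$, and let $I$ be a
finite dimensional ideal. Let $\fa$ be maximal among the abelian ideals of
$E$ contained in $I$, and put $a_0=\dim\fa_\ev$ and $a_1=\dim\fa_\od$. Then
$$\dim I_\od\le a_1+a_0(a_0+a_1).$$
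\end{lemma}

\begin{proof}
Consider
$$\fz=\{x\in I\mid[x,\fa]=0\text{ and }[E,x]\subseteq\fa\}.$$
This is an ideal of $E$ that contains $\fa$. If $x\in\fz$ is homogeneous
and $[x,x]=0$, then $\fa+\C x$ is an abelian ideal, so $x\in\fa$. In
particular $\fz_\ev=\fa_\ev$. For $n$ odd, $x\mapsto[x,x]$ induces a
homogeneous quadratic map $\fz_n/\fa_n\to\fa_{2n}$ that vanishes only at
zero. Over $\C$, fewer quadrics than variables always have a non-trivial
common zero. Hence $\dim\fz_n/\fa_n\le\dim\fa_{2n}$, and summing over $n$
gives $\dim\fz_\od\le a_0+a_1$.

The centralizer $\fc$ of $\fz$ in $I$ is an ideal of $E$ that contains
$\fa$. Suppose that $\fc\ne\fa$, and take a homogeneous element
$x\in\fc\setminus\fa$ of greatest degree. Then $[E,x]\subseteq\fa$ and
$[x,\fa]=0$, so $x\in\fz$. Since $x$ centralizes $\fz$, we have $[x,x]=0$.
This forces $x\in\fa$, a contradiction. So $\fc=\fa$, and $I/\fa$ acts
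faithfully on $\fz$.

An odd element acts by a linear map that reverses parity and strictly
raises degree. Choose a homogeneous basis of $\fz$. For each pair
consisting of an even and an odd basis element, such a map has at most one
non-zero matrix entry, namely the one from the lower degree to the higher.
Thus $\dim(I/\fa)_\od\le\dim\fz_\ev\cdot\dim\fz_\od\le a_0(a_0+a_1)$.
\end{proof}

We close the section by returning to maps. The first assertion below
extends the rank estimate for cyclic maps in \cite{LS05}. It requires only
that Whitehead products vanish, and no extension of the map over a product.

\begin{corollary}\label{cor:maps}
Suppose that $\cat(X)=c<\infty$.
\begin{enumerate}
\item If the image of $f_\#\otimes\Q$ lies in the Whitehead centre of $X$,
for a map $f\colon A\to X$, then $f_\#\otimes\Q$ has rank at most $c$.
\item For any map $g\colon X\to Y$ of simply connected spaces, the kernel
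of $g_\#\otimes\Q$ is either infinite dimensional or of dimension at most
$2c(c+1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first assertion follows from Corollary~\ref{cor:centre}. For the
second, the kernel is an ideal of $L$. If it is finite dimensional, then it
is nilpotent for degree reasons, and so it lies in $R$. Now apply
Theorem~\ref{thm:radical}.
\end{proof}

\section{Examples}\label{sec:examples}

We first show that Theorem~\ref{thm:length} and Corollary~\ref{cor:centre}
are sharp. We use the standard facts that depth is additive on products,
that a finite dimensional $L$ has depth $\dim L_\ev$, and that a non-zero
free Lie algebra has depth $1$ \cite[\S36]{FHT}. The spaces below are
formal, so their rational category equals their rational cup length.

\begin{example}
Let $X=\C P^{n_1}\times\cdots\times\C P^{n_s}$. Its minimal model has
generators $u_i$ and $v_i$ with $dv_i=u_i^{n_i+1}$. Here $\delta=s$ and
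$\ell(u_i)=n_i+1$, while $\cat(X)=\sum n_i$. So equality holds in
Theorem~\ref{thm:length}. If every $n_i=2$, then $L$ is abelian and
$\dim Z=2s=\cat(X)$, although the Gottlieb groups have total dimension
only $s$.

The space $(\C P^2)^s\times(S^3\vee S^3)$ is hyperbolic, with
$\delta=s+1$, $\dim Z_\od=s$ and category $2s+1$. It gives equality in the
first inequality of Corollary~\ref{cor:centre}.
\end{example}

In the next example the centre is invisible to both Theorem~\ref{thm:FH}
and the estimate in Theorem~\ref{thm:depth}, yet it accounts for nearly all
of the category.

\begin{example}\label{ex:large}
For $s\ge2$, let $X$ be the formal finite complex with rational cohomology
$$H=\Q[x_1,\dots,x_s]/(x_1^2,\dots,x_s^2)^2,\qquad|x_i|=2.$$
A longest non-zero monomial is $x_1^3x_2\cdots x_s$, so $\cat(X)=s+2$.

A wedge of $s$ copies of $S^4$ has a minimal model
$\Q[y_1,\dots,y_s]\otimes\Lambda W$ with quadratic differential and with
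$W$ in degrees at least $7$. This model is a resolution of $\Q[y]/(y)^2$
over $\Q[y]$. The substitution $y_i=x_i^2$ makes $\Q[x]$ free over $\Q[y]$.
It therefore turns this model into the minimal model
$\Q[x]\otimes\Lambda W$ of $X$, in which no $x_i$ occurs in a quadratic
term of the differential. Thus $L=\fa\times L'$, where $\fa$ is abelian of
dimension $s$ in degree $1$, and $L'$ is the commutator subalgebra of the
free Lie algebra on $s$ generators of degree $3$. Since $L'$ is free on
more than one generator, we obtain
$$G_*(X_\Q)=0,\qquad R_\ev=0,\qquad\delta=1,\qquad\dim Z=\dim Z_\od=s.$$
Corollary~\ref{cor:centre} gives $\cat(X)\ge s+1$, which is within one of
the true value.
\end{example}

\begin{example}
The centre cannot be replaced by the radical in the inequality
$\dim Z\le c$. A product of $c$ copies of $S^2$ has category $c$, and its
homotopy Lie algebra is nilpotent of dimension $2c$. By
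Theorem~\ref{thm:radical}, the largest possible dimension of the radical of
a space of rational category $c$ is therefore finite, and lies between $2c$
and $2c(c+1)$.
\end{example}

\end{document}
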